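\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\ran}{ran}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
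\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Multi-solitons with arbitrary distinct speeds]{Multi-solitons and multi kink-solitons of derivative nonlinear Schr\"odinger equations with arbitrary distinct speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the derivative nonlinear Schr\"odinger equation with a quintic term, we show that every finite sum of exponentially decaying solitons with distinct speeds is the asymptotic profile of a solution. No condition on the size of the relative speeds or on the stability of the solitons is needed. We find the optimal exponent of convergence, show that exponential convergence is impossible once an algebraic soliton is present, and classify the multi-solitons which converge at an explicit polynomial rate. Half-kinks may be attached at one or both ends of the profile. The proofs rest on a bound for the linearized flow, obtained from a quadratic form which differs from the mass by localized terms.
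\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the derivative nonlinear Schr\"odinger equation
\begin{equation}\label{dnls}
iu_t+u_{xx}+i|u|^2u_x+b|u|^4u=0,\qquad (t,x)\in\R\times\R,
\end{equation}
where $b\in\R$. For the scalar product $\ip fg=\Re\int f\bar g\,dx$, it has the Hamiltonian form $iu_t=E'(u)$, with
\[
E(u)=\frac12\norm{u_x}_{L^2}^2-\frac14\ip{i|u|^2u_x}{u}-\frac b6\norm u_{L^6}^6.
\]
The Cauchy problem is locally well posed in $H^1(\R)$ and its solutions conserve $E$, see Ozawa \cite{Oz}. When $b=0$, the equation is gauge equivalent to the one integrated by Kaup and Newell \cite{KN}, and it has explicit multi-solitons \cite{NC}. No integrable structure is known for $b\neq0$. The stability of a single soliton was studied by Colin--Ohta \cite{CO} for $b=0$, by Ohta \cite{Oh} and Fukaya--Hayashi \cite{FH} for $b>0$, and by Hayashi \cite{Ha} for $b<0$.

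Phan \cite{Ph1} constructed multi-solitons of \eqref{dnls}, and multi kink-solitons of a related equation, when the relative speeds are large. Our aim is to remove this assumption from both results.

\subsection{Multi-solitons}

For the nonlinear Schr\"odinger equation with a power nonlinearity, multi-solitons with arbitrary distinct speeds were built by Martel--Merle \cite{MM} and C\^ote--Martel--Merle \cite{CMM}. Combet showed that unstable solitons give rise to families of multi-solitons \cite{Co2}, and he classified these families for the supercritical generalized KdV equation \cite{Co1}. For Schr\"odinger equations, C\^ote--Friederich \cite{CF} proved uniqueness among solutions converging like $t^{-N}$ with $N$ large, and Cao--Su--Zhang \cite{CSZ} enlarged this class in the $L^2$-critical case.

Less is known for derivative nonlinearities. Stability of sums of solitons of \eqref{dnls} with $b=0$ is proved in \cite{LW,MTX} under conditions on the parameters. The construction of \cite{Ph1} was adapted to other powers in \cite{Ph2}. In \cite{Ph3}, following \cite{CL}, a one-parameter family of multi-solitons of \eqref{dnls} is obtained when one soliton is linearly unstable, again for large relative speeds.

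Let us recall the solitons. Put $\gamma=1+\frac{16}3b$ and, for $\omega>0$ and $c^2\leq4\omega$, put $h=\sqrt{4\omega-c^2}$. The function $e^{i\omega t}\phi(x-ct)$ solves \eqref{dnls} if
\begin{equation}\label{phi}
\phi(y)=\Phi(y)\exp\Big(\frac{ic}2y-\frac i4\int_0^y\Phi^2\Big),\qquad
-\Phi''+\frac{h^2}4\Phi+\frac c2\Phi^3-\frac{3\gamma}{16}\Phi^5=0,
\end{equation}
with $\Phi>0$. The \emph{exponential solitons} are given by
\[
\Phi^2(y)=\frac{2h^2}{\sqrt{c^2+\gamma h^2}\cosh(hy)-c},\qquad
\begin{cases}
-2\sqrt\omega<c<2\sqrt\omega&\text{if }\gamma>0,\\
-2\sqrt\omega<c<-2s_*\sqrt\omega&\text{if }\gamma\leq0,
\end{cases}
\]
where $s_*=\sqrt{-\gamma/(1-\gamma)}$. The only other solitons are the \emph{algebraic} ones, for which $\gamma>0$, $c=2\sqrt\omega$ and $\Phi^2(y)=4c/(c^2y^2+\gamma)$.

The profile $\phi$ is a critical point of $S(u)=E(u)+\frac\omega2\norm u_{L^2}^2+\frac c2\ip{iu_x}u$. Let $d(\omega,c)=S(\phi)$. We call an exponential soliton \emph{stable}, \emph{degenerate} or \emph{unstable} according as $\det d''(\omega,c)$ is negative, zero or positive. This determinant has the sign of $-\ip{i\phi'}{\phi}$, which is known (see \cite[Lemma 1]{Oh} and \cite[Sections 1.4 and 2]{Ha}). If $b\leq0$, all exponential solitons are stable. If $b>0$, there is $s^*\in(0,1)$ such that the three cases correspond to $c<2s^*\sqrt\omega$, $c=2s^*\sqrt\omega$ and $c>2s^*\sqrt\omega$.

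Let $K\geq2$. Take solitons $\phi_j$ with parameters $(\omega_j,c_j)$ such that $c_1<\dots<c_K$, and take $\theta_j,x_j\in\R$. Set
\begin{equation}\label{profile}
R_j(t,x)=e^{i\theta_j+i\omega_jt}\phi_j(x-c_jt-x_j),\qquad R=\sum_{j=1}^KR_j,\qquad v_*=\min_{j\neq k}h_j|c_j-c_k|.
\end{equation}
A \emph{multi-soliton} is an $H^1$ solution of \eqref{dnls}, defined for large $t$, such that $\norm{u(t)-R(t)}_{H^1}\to0$ as $t\to\infty$. According to \cite[Theorem 1.1]{Ph1}, if the solitons are exponential, $x_j=0$, and
\begin{equation}\label{large}
C_*\Big((1+\norm{R_x}_{L^\infty_{t,x}})(1+\norm R_{L^\infty_{t,x}})+\norm R_{L^\infty_{t,x}}^4\Big)\leq v_*
\end{equation}
for a certain constant $C_*$, then there is a multi-soliton with $\norm{u(t)-R(t)}_{H^1}\leq Ce^{-v_*t/16}$.

Let $J$ be the set of indices of the unstable solitons. For $j\in J$, the linearized operator $-iS''(\phi_j)$ has exactly one positive eigenvalue $\nu_j$ (Lemma \ref{lem:spec}). We put $\iota(\lambda)=1$ if $\lambda\in\{\nu_j:j\in J\}$ and $\iota(\lambda)=0$ otherwise. In particular $\iota\equiv0$ when $b\leq0$.

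\begin{theorem}\label{thm1}
Let $b\in\R$ and let $R$ be any profile of the form \eqref{profile}.
\begin{itemize}
\item[(i)] If all the solitons are exponential, there are $T_0>0$ and a solution $u$ of \eqref{dnls} on $[T_0,\infty)$ such that, for every $s\in\N$,
\[
\norm{u(t)-R(t)}_{H^s}\leq C_s\,t^{\iota(v_*/2)}e^{-v_*t/2},\qquad t\geq T_0.
\]
\item[(ii)] Let $\sigma(t)=e^{-v_*t/2}$ if all the solitons are exponential, and $\sigma(t)=1/t$ if at least one is algebraic. Then every multi-soliton satisfies
\[
\liminf_{t\to\infty}\frac1{\sigma(t)}\int_t^{t+1}\norm{u(\tau)-R(\tau)}_{L^2}\,d\tau>0.
\]
\end{itemize}
\end{theorem}

Thus a solution converging exponentially to $R$ exists if and only if no soliton is algebraic. Condition \eqref{large} is unnecessary, and $v_*/2$ is the best possible exponent. The next theorem counts the multi-solitons.

\begin{theorem}\label{thm2}
Assume that all the solitons are exponential. There is a family $(U_a)_{a\in\R^J}$ of multi-solitons, each converging exponentially to $R$ in every $H^s$, with the following property. Every multi-soliton $u$ such that
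\begin{equation}\label{class}
\int^\infty t^4\norm{u(t)-R(t)}_{H^1}\,dt<\infty
\end{equation}
coincides for large $t$ with $U_a$ for exactly one $a\in\R^J$. In particular, if no soliton is unstable, there is exactly one multi-soliton satisfying \eqref{class}. If no soliton is degenerate, $t^4$ may be replaced by $t^2$.
\end{theorem}

\begin{remark}
Two questions are not settled here. We do not know whether \eqref{class} can be dropped. When $b\neq0$ and an algebraic soliton is present, Theorem \ref{thm1} excludes the rate $o(1/t)$, but we do not know whether a more slowly converging multi-soliton exists.
\end{remark}

\subsection{Multi kink-solitons}

Kink-soliton trains with large relative speeds were constructed by Le Coz--Li--Tsai \cite{LLT} for equations without derivative. Let $\gamma<0$ and $c=-2s_*\sqrt\omega$, so that $c^2=-\gamma h^2$. Then the differential equation in \eqref{phi} has the solutions
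\[
\Phi^2(y)=\frac{2h^2}{|c|(1+e^{\pm hy})}.
\]
We call the associated solution of \eqref{dnls} a \emph{left half-kink} for the sign $+$ and a \emph{right half-kink} for the sign $-$. Its modulus has a nonzero limit on the side indicated by its name.

\begin{definition}
A \emph{kink-soliton profile} is a sum \eqref{profile} with $c_1<\dots<c_K$, in which $R_1$ is a left half-kink or an exponential soliton, $R_K$ is a right half-kink or an exponential soliton, and the other $R_j$ are exponential solitons.
\end{definition}

We also consider
\begin{equation}\label{dnls2}
iv_t+v_{xx}+iv^2\overline{v_x}+\tilde b|v|^4v=0,\qquad \tilde b=b+\tfrac12.
\end{equation}
Here $\gamma<0$ means $\tilde b<\frac5{16}$. Put
\begin{equation}\label{theta}
y_j=x-c_jt-x_j,\qquad \Theta_j=\frac12\int_0^{y_j}\Phi_j^2,\qquad \check R_j(t,x)=(e^{i\Theta_j}R_j)(t,-x).
\end{equation}
The functions $\check R_j$ are the solitons and half-kinks of \eqref{dnls2}. In \cite[Theorem 1.6]{Ph1}, one half-kink is attached to a sum of solitons of \eqref{dnls2} under a condition like \eqref{large}. The same problem for \eqref{dnls} is left open in \cite[Remark 3.1]{Ph1}.

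\begin{theorem}\label{thm3}
Let $b<-\frac3{16}$ and let $R$ be any kink-soliton profile. There are $T_0>0$, a smooth solution $u$ of \eqref{dnls} and a smooth solution $v$ of \eqref{dnls2} on $[T_0,\infty)\times\R$ such that, for all $s\in\N$, $\lambda<v_*/2$ and $t\geq T_0$,
\[
\norm{u(t)-R(t)}_{H^s}\leq C_se^{-v_*t/2},\qquad
\norm[\Big]{v(t)-\sum_{j=1}^K\check R_j(t)}_{H^s}\leq C_{s,\lambda}e^{-\lambda t}.
\]
\end{theorem}

We now describe the method. A large speed condition makes the interaction of the solitons decay faster than the growth allowed by Gr\"onwall's inequality. We show instead that, apart from finitely many modes, the linearized flow around a sum of solitons is bounded in $L^2$. For one soliton we construct a conserved coercive form $\norm z_{L^2}^2+\ip{Nz}z$ with $N$ exponentially localized. All these forms have the same principal part, so the corrections $N$ of the different solitons can be added, with exponentially small errors and no cut-off. In contrast with the dispersive theory of charge transfer models \cite{RSS}, no assumption on resonances or embedded eigenvalues is needed. The localization of $N$ is related to an observation of Buslaev and Perelman on the spectral projections of one soliton \cite{BP,BS}. A half-kink has no spectral gap, and there we use a form with an arbitrarily small growth rate.

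The linear bound lets us improve the profile until its error decays fast enough for Gr\"onwall's inequality to apply. This scheme goes back to Grenier \cite{Gr} and was used for water-wave multi-solitons by Ming--Rousset--Tzvetkov \cite{MRT}. The parametrization of the family $U_a$ follows Combet \cite{Co1,Co2}.

Sections \ref{sec2}, \ref{sec3} and \ref{sec4} contain the proofs of the three theorems. The estimates on the profile and the linear theory are collected in Section \ref{sec5}.

\begin{notation}
(1) We regard $L^2=L^2(\R,\C)$ as a real Hilbert space. Operators are $\R$-linear, and their spectrum is that of their complexification. The symbol $\norm\cdot$ denotes the $L^2$ norm or the operator norm on $L^2$, and $\partial$ is the space derivative.

(2) For $\lambda>0$, $\cE_\lambda$ is the set of functions $f$, defined on some half-line $[T,\infty)$ and continuous with values in every $H^s$, such that $\norm{f(t)}_{H^s}\leq C_se^{-\lambda t}$ for all $s\in\N$.

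(3) We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$, where $C$ does not depend on time. It may depend on the profile and on the number of derivatives involved.

(4) A \emph{wave} is an exponential soliton or a half-kink.
\end{notation}

\section{Proof of Theorem \ref{thm1}}\label{sec2}

The proof has four steps. In the first three, $R$ is either a sum of exponential solitons or a kink-soliton profile.

\medskip
\textbf{Step 1. Preliminary analysis}

Write \eqref{dnls} as $u_t=iu_{xx}+g(u)$, with $g(u)=-|u|^2u_x+ib|u|^4u$. With the notation \eqref{theta}, and viewing $\Theta_k$ as a function of $y_k$, set
\[
\Theta=\sum_j\Theta_j,\qquad \beta_j=\sum_{k<j}\Theta_k(+\infty)+\sum_{k>j}\Theta_k(-\infty).
\]
The numbers $\beta_j$ are finite and all derivatives of $e^{\pm i\Theta}$ are bounded. The function $u=R+e^{-i\Theta}\eta$ solves \eqref{dnls} if and only if
\begin{equation}\label{eta0}
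\eta_t-i\eta_{xx}=2\Theta_x\eta_x+(\Theta_{xx}+i\Theta_t-i\Theta_x^2)\eta+e^{i\Theta}\big(g(R+e^{-i\Theta}\eta)-g(R)\big)+r,
\end{equation}
where $r=e^{i\Theta}\big(g(R)-\sum_jg(R_j)\big)$. On the right-hand side, $\bar\eta_x$ does not appear and the coefficient of $\eta_x$ is the real function
\[
m_1(\eta)=\sum_j|R_j|^2-|R+e^{-i\Theta}\eta|^2.
\]
The terms which are linear in $(\eta,\bar\eta)$ and contain no derivative of $\eta$ are
\begin{equation}\label{linterms}
\big(\Theta_{xx}+i\Theta_t-i\Theta_x^2+i|R|^2\Theta_x-\bar RR_x+3ib|R|^4\big)\eta+e^{2i\Theta}\big(2ib|R|^2R^2-RR_x\big)\bar\eta.
\end{equation}
To describe them, we introduce the potentials
\[
V_j=c_j\Phi_j^2-\Big(\frac12+3b\Big)\Phi_j^4,\qquad
W_j=e^{i\Theta_j}\Big(\frac{c_j}2\Phi_j^2-\Big(\frac14+2b\Big)\Phi_j^4-i\Phi_j\Phi_j'\Big),
\]
the time-independent operators
\begin{equation}\label{ops}
L_jz=-z''+\frac{h_j^2}4z+V_jz+W_j\bar z,\qquad A_j=-iL_j,\qquad B_jz=-i(V_jz+W_j\bar z),
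\end{equation}
and the isometries
\[
(\Gamma_j(t)z)(x)=e^{i(\theta_j+\beta_j+\omega_jt+c_jy_j/2)}z(y_j).
\]
For an operator $X_j$ attached to the $j$-th wave, we write $X_j(t)=\Gamma_j(t)X_j\Gamma_j(t)^{-1}$.

We have $\partial_t\Theta_j=-\frac{c_j}2\Phi_j^2$ and $\partial R_j/R_j=\Phi_j'/\Phi_j+\frac{ic_j}2-\frac i4\Phi_j^2$. Hence, if $(R,\Theta)$ is replaced by $(R_j,\Theta_j+\beta_j)$, the expression \eqref{linterms} becomes exactly $B_j(t)\eta$. We therefore write \eqref{eta0} as
\begin{equation}\label{eta}
\cR(\eta):=\cL\eta-\cM(\eta)-r=0,\qquad \cL=\partial_t-i\partial^2-\sum_jB_j(t),
\end{equation}
where $\cM(\eta)=m_1(\eta)\eta_x+m_0(\eta)$. Here $m_0$ and $m_1$ are polynomials in $(\eta,\bar\eta)$ whose coefficients are bounded with all their derivatives, and $m_0(0)=0$. By Lemma \ref{lem:profile}, $m_1(0)$ and the coefficients of the linear part of $m_0$ belong to $\cE_\delta$ for every $\delta<v_*/2$. We also note that
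\begin{equation}\label{conj}
\cL\,\Gamma_jz=\Gamma_j(\partial_t-A_j)z-\sum_{k\neq j}B_k(t)\Gamma_jz.
\end{equation}

For a soliton, let $P_j$ be the finite rank spectral projection of $A_j$ described in Lemma \ref{lem:spec}. For a half-kink, let $P_j=0$. The ranges of $P_j$ and $P_j^*$ consist of exponentially decaying functions, so we can fix $\delta\in(0,v_*/2)$ such that, for $j\neq k$ and all $s$,
\begin{equation}\label{sep}
\norm{B_k(t)P_j(t)}_{L^2\to H^s}+\norm{P_j(t)B_k(t)}+\norm{P_j(t)P_k(t)}\lesssim e^{-\delta t}.
\end{equation}

Finally, let $\eta\in\cE_\mu$ with $0<\mu\leq\delta$, and put $\cM_\eta(\zeta)=\cM(\eta+\zeta)-\cM(\eta)$. Then
\begin{align}
&\cM_\eta(\zeta)\in\cE_{\lambda+\mu}&&\text{if }\zeta\in\cE_\lambda,\ \lambda\geq\mu,\label{M1}\\
&\norm{\cM_\eta(\zeta)}\lesssim(e^{-\mu t}+\norm\zeta_{H^1})\norm\zeta_{H^1}&&\text{if }\norm\zeta_{H^1}\leq1,\label{M2}\\
&|\ip{\partial^s\cM_\eta(\zeta)}{\partial^s\zeta}|\lesssim(e^{-\mu t}+\norm\zeta_{H^2})\norm\zeta_{H^s}^2&&\text{if }\zeta\in H^{s+1},\ \norm\zeta_{H^2}\leq1,\ s\geq2.\label{M3}
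\end{align}
Indeed, $\cM_\eta(\zeta)$ is the sum of $m_1(\eta+\zeta)\zeta_x$ and a polynomial in $(\zeta,\bar\zeta)$ without constant term, and all its linear terms have coefficients $O(e^{-\mu t})$. This gives \eqref{M1} and \eqref{M2}. In \eqref{M3}, the only term containing $\partial^{s+1}\zeta$ equals $-\frac12\int\partial[m_1(\eta+\zeta)]\,|\partial^s\zeta|^2$, because $m_1$ is real. The other nonlinear terms of $\partial^s\cM_\eta(\zeta)$ are products of derivatives of $\zeta$ and $\bar\zeta$, each of order at most $s$ and of total order at most $s+1$. By the Gagliardo--Nirenberg inequality, they are $O(\norm\zeta_{W^{1,\infty}}\norm\zeta_{H^s})$ in $L^2$.

\medskip
\textbf{Step 2. From approximate solutions to solutions of \eqref{eta}}

The point of the next statement is that $\lambda$ may be arbitrarily small.

\begin{proposition}\label{prop}
Let $\mu,\lambda>0$ and let $\eta_0\in\cE_\mu$ satisfy $\cR(\eta_0)\in\cE_\lambda$. Then \eqref{eta} has a solution $\eta$ such that $t^{-\iota(\lambda)}(\eta-\eta_0)\in\cE_\lambda$.
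\end{proposition}

\begin{proof}
We may assume that $\mu\leq\frac12\min(\delta,\lambda)$. Lemma \ref{lem:solve} gives $\zeta$ with $t^{-\iota(\lambda)}\zeta\in\cE_\lambda$ and $\cL\zeta+\cR(\eta_0)\in\cE_{\lambda+\delta/2}$. Since $\zeta\in\cE_{\lambda-\mu/2}$, we have $\eta_0+\zeta\in\cE_\mu$ and, by \eqref{M1},
\[
\cR(\eta_0+\zeta)=\cL\zeta+\cR(\eta_0)-\cM_{\eta_0}(\zeta)\in\cE_{\lambda+\mu/2}.
\]
We repeat this operation with the same $\mu$. Each time the exponent increases by $\mu/2$, and all corrections after the first belong to $\cE_\lambda$. Let $\Lambda_0=1+\sum_j\norm{B_j}$. After finitely many operations we have $\eta_*\in\cE_\mu$ with
\[
t^{-\iota(\lambda)}(\eta_*-\eta_0)\in\cE_\lambda,\qquad \cR(\eta_*)\in\cE_\Lambda,\qquad \Lambda\geq\max(\lambda,\Lambda_0+2).
\]

It remains to find $\zeta\in\cE_\Lambda$ with $\cR(\eta_*+\zeta)=0$. Let $\pi_n$ be the orthogonal projection onto the frequencies in $[-n,n]$. We solve backward in time the ordinary differential equation in $\ran\pi_n$
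\begin{equation}\label{galerkin}
\partial_t\zeta_n=i\partial^2\zeta_n+\pi_n\Big(\sum_jB_j(t)\zeta_n+\cM_{\eta_*}(\zeta_n)-\cR(\eta_*)\Big),\qquad\zeta_n(n)=0.
\end{equation}
For $s\geq2$, equip $H^s$ with the scalar product $(f,f')_s=\ip{\partial^sf}{\partial^sf'}+M_s\ip f{f'}$ and its norm $|\cdot|_s$. If $M_s$ is large enough, the Leibniz rule and interpolation give
\[
\sum_j|(B_j(t)f,f)_s|\leq(\Lambda_0-1)|f|_s^2+C\norm f_{H^{s-1}}\norm{\partial^sf}\leq\Lambda_0|f|_s^2.
\]
By \eqref{M2} and \eqref{M3}, as long as $\norm{\zeta_n}_{H^2}\leq1$,
\begin{equation}\label{crude}
-\frac d{dt}|\zeta_n|_s\leq\big(\Lambda_0+C_s(e^{-\mu t}+\norm{\zeta_n}_{H^2})\big)|\zeta_n|_s+C_se^{-\Lambda t},
\end{equation}
with $C_s\geq1$ independent of $n$. As long as $C_2(e^{-\mu t}+\norm{\zeta_n}_{H^2})\leq1$, this yields $|\zeta_n(t)|_2\leq C_2e^{-\Lambda t}$. By continuity, $\zeta_n$ exists and satisfies this bound on $[T_0,n]$, for some $T_0$ independent of $n$. The function $e^{-\mu t}+\norm{\zeta_n}_{H^2}$ then has a bounded integral, so \eqref{crude} gives $\norm{\zeta_n(t)}_{H^s}\lesssim e^{-\Lambda t}$ on $[T_0,n]$ for every $s$, uniformly in $n$.

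By \eqref{galerkin}, $\partial_t\zeta_n$ obeys the same bounds. The Arzel\`a--Ascoli theorem provides a subsequence which converges locally uniformly, with all its space derivatives, to some $\zeta\in\cE_\Lambda$. Since $\norm{1-\pi_n}_{H^1\to L^2}\to0$, we can pass to the limit in \eqref{galerkin}, and $\cR(\eta_*+\zeta)=0$.
\end{proof}

\textbf{Step 3. Existence of multi-solitons}

By Lemma \ref{lem:profile}, $\cR(0)=-r\in\cE_{v_*/2}$. We apply Proposition \ref{prop} with $\eta_0=0$ and $\lambda=v_*/2$. The function $u=R+e^{-i\Theta}\eta$ has the properties stated in (i).

\medskip
\textbf{Step 4. The lower bound}

Now $R$ is a sum of solitons which may be algebraic, in which case $v_*=0$. Choose $k$ such that
\[
I=\{j\neq k:\ h_j|c_j-c_k|=v_*\}
\]
is not empty. If $v_*=0$, we can and do take $k\in\{1,K\}$. Put
\[
f^\sharp(t,y)=e^{-i\theta_k-i\omega_kt}f(t,y+c_kt+x_k),
\]
so that $R_k^\sharp=\phi_k$. The formulas for the solitons show that, in $C^1_{\rm loc}(\R)$ as $t\to\infty$,
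\begin{equation}\label{tails}
\frac1{\sigma(t)}R_j^\sharp(t,y)=
\begin{cases}
a_je^{i\Omega_jt+\kappa_jy}+o(1)&\text{if }j\in I,\\
o(1)&\text{if }j\notin I\cup\{k\},
\end{cases}
\end{equation}
where $a_j\neq0$, $\Omega_j\in\R$ and $\kappa_j=\frac12\big(ic_j+h_j\operatorname{sgn}(c_j-c_k)\big)$.

Let $u=R+w$ be a multi-soliton, and suppose that $\int_{t_n}^{t_n+1}\norm w\,dt=o(\sigma(t_n))$ for some sequence $t_n\to\infty$. We have
\begin{equation}\label{weq}
w_t-iw_{xx}-\big(g(R+w)-g(R)\big)=g(R)-\sum_jg(R_j).
\end{equation}
Since $w$ is bounded in $H^1$ and $|u|^2u_x-|R|^2R_x=|R|^2w_x+(|u|^2-|R|^2)u_x$, we also have $\norm{g(R+w)-g(R)}_{H^{-1}}\lesssim\norm w$.

Apply $\sharp$ to \eqref{weq} and test against $\sigma(t)^{-1}\chi(t-t_n,y)$, where $\chi\in C_c^\infty((0,1)\times\R)$. The left-hand side tends to $0$. On the right we use \eqref{tails}, along a subsequence for which all the $e^{i\Omega_jt_n}$ converge. As $\chi$ is arbitrary, we obtain a function $z(y)=\sum_{j\in I}a_j'e^{\kappa_jy}$, with all $a_j'\neq0$, such that $g'(\phi_k)z=0$. After division by $|\phi_k|^2$, this reads
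\begin{equation}\label{ode}
z'+\frac{\phi_k'}{\phi_k}\Big(z+\frac{\phi_k}{\overline{\phi_k}}\bar z\Big)=ib\big(3|\phi_k|^2z+2\phi_k^2\bar z\big).
\end{equation}
As $y\to+\infty$, $\phi_k'/\phi_k$ tends to $\kappa=\frac12(ic_k-h_k)\neq0$, and $e^{-ic_ky}\phi_k/\overline{\phi_k}$ tends to some $e^{i\theta}$. Let $p=\max_{j\in I}\Re\kappa_j$ and let $I'$ be the set of indices attaining this maximum. Multiplying \eqref{ode} by $e^{-py}$, we see that the trigonometric polynomial
\[
\sum_{j\in I'}\Big((\kappa_j+\kappa)a_j'e^{ic_jy/2}+\kappa e^{i\theta}\,\overline{a_j'}\,e^{i(2c_k-c_j)y/2}\Big)
\]
tends to $0$ at $+\infty$, so it vanishes identically. All the $c_j$ with $j\in I'$ lie on the same side of $c_k$: this follows from the formula for $\kappa_j$ if $v_*>0$, and from the choice of $k$ if $v_*=0$. The frequencies above are therefore pairwise distinct, and $\kappa\,\overline{a_j'}=0$ for $j\in I'$. This contradiction proves (ii). \qed

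\section{Proof of Theorem \ref{thm2}}\label{sec3}

Let $\lambda_1<\dots<\lambda_m$ be the distinct values of the $\nu_j$, let $\lambda_0=0$, and put $J_l=\{j\in J:\nu_j=\lambda_l\}$. For $j\in J$, let $Y_j$ be the eigenfunction of Lemma \ref{lem:spec}, with $A_jY_j=-\nu_jY_j$.

\medskip
\textbf{Step 1. Construction of the family}

Let $a\in\R^J$, and let $\eta^0$ be the solution of \eqref{eta} found in Step 3 of Section \ref{sec2}. Suppose that we have constructed a solution $\eta^{l-1}$ belonging to some $\cE_\mu$, and put
\[
Z^l=e^{-\lambda_lt}\sum_{j\in J_l}a_j\Gamma_jY_j.
\]
By \eqref{conj}, \eqref{sep} and \eqref{M1}, $\cR(\eta^{l-1}+Z^l)\in\cE_\lambda$ for some $\lambda>\lambda_l$. Proposition \ref{prop} gives a solution $\eta^l$ such that
\begin{equation}\label{hier}
\eta^l-\eta^{l-1}-Z^l\in\cE_{\lambda'}\quad\text{for some }\lambda'>\lambda_l.
\end{equation}
We choose $\eta^l$ depending only on the $a_j$ with $j\in J_1\cup\dots\cup J_l$, and we set $U_a=R+e^{-i\Theta}\eta^m$. If $a\neq a'$, let $l$ be the first index such that $a$ and $a'$ differ on $J_l$. By \eqref{hier}, $e^{\lambda_lt}\norm{U_a(t)-U_{a'}(t)}$ has a positive limit. Thus the $U_a$ are pairwise distinct for large $t$.

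\medskip
\textbf{Step 2. The difference of two multi-solitons}

Let $u$ be a multi-soliton satisfying \eqref{class}. Let $U=R+e^{-i\Theta}\eta$ be a solution with $\eta\in\cE_\mu$, $0<\mu\leq\delta$. Put
\[
w=u-U,\qquad\zeta=e^{i\Theta}w,\qquad\varepsilon(t)=e^{-\mu t}+\norm{\zeta(t)}_{H^1},\qquad\varrho=\varepsilon\norm\zeta_{H^1}.
\]
Then $\int^\infty t^4\varepsilon\,dt<\infty$. Let $p_j=P_j\Gamma_j^{-1}\zeta$. For $j\in J$, let $\alpha_j$ be the coordinate of $p_j$ along $Y_j$ in the decomposition of Lemma \ref{lem:spec}(b), and put $\alpha=(\alpha_j)_{j\in J}$. We claim that, for large $t$,
\begin{equation}\label{slave}
\norm{\zeta(t)}_{H^1}\lesssim|\alpha(t)|.
\end{equation}

We first estimate the $L^2$ norm. By \eqref{M2}, $\norm{\cL\zeta}\lesssim\varrho$. Hence \eqref{conj} and \eqref{sep} give
\begin{equation}\label{modes}
\norm{\dot p_j-A_jp_j}\lesssim\varrho.
\end{equation}
By the same relations, $\zeta^c=\zeta-\sum_j\Gamma_jp_j$ satisfies $\norm{\cL\zeta^c}+\sum_j\norm{P_j(t)\zeta^c}\lesssim\varrho$. So $\norm{\widetilde\cL\zeta^c}\lesssim\varrho$, where $\widetilde\cL$ is defined in \eqref{Ltilde}. Since $\zeta^c(t)\to0$, Duhamel's formula and the uniform bound of Lemma \ref{lem:prop} yield $\norm{\zeta^c(t)}\lesssim\int_t^\infty\varrho$.

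On the spectral complement of $Y_j$ in $\ran P_j$ (all of $\ran P_j$ if $j\notin J$), we have $\norm{e^{-tA_j}}\lesssim(1+t)^3$ for $t\geq0$, and no nonzero orbit of $e^{tA_j}$ tends to $0$ as $t\to+\infty$. We may therefore integrate this part of \eqref{modes} from $+\infty$. Altogether,
\begin{equation}\label{L2}
\norm{\zeta(t)}\lesssim|\alpha(t)|+\int_t^\infty(1+\tau-t)^3\varrho(\tau)\,d\tau.
\end{equation}

To recover the derivative we use the energy. The constants $E(u)$ and $E(U)$ are equal, because $w\to0$ in $H^1$. With $\ell=\ip{E'(U)}w$, expanding $E(U+w)$ gives
\[
0=\ell+\tfrac12\norm{w_x}^2+O(\norm w\norm w_{H^1}).
\]
From $iU_t=E'(U)$, $iu_t=E'(u)$ and the symmetry of $E''(U)$, we get
\[
\dot\ell=-\ip{U_t}{E'(u)-E'(U)-E''(U)w}=O(\norm w\norm w_{H^1}).
\]
Here we estimated $U_t$ in $L^\infty$ and the other factor in $L^1$. As $\ell\to0$, the function $n(t)=\sup_{\tau\geq t}\norm{\zeta(\tau)}_{H^1}$ satisfies
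\begin{equation}\label{H1}
n(t)\lesssim\sup_{\tau\geq t}\norm{\zeta(\tau)}+\int_t^\infty\norm{\zeta(\tau)}\,d\tau.
\end{equation}
By \eqref{modes}, $|\dot\alpha_j+\nu_j\alpha_j|\lesssim\varrho$. Integrating forward from $t$, we find
\[
\sup_{\tau\geq t}|\alpha(\tau)|+\int_t^\infty|\alpha|\lesssim|\alpha(t)|+\int_t^\infty\varrho.
\]
We insert this and \eqref{L2} in \eqref{H1} and obtain
\[
n(t)\lesssim|\alpha(t)|+n(t)\int_t^\infty\tau^4\varepsilon(\tau)\,d\tau.
\]
This proves \eqref{slave}. If no soliton is degenerate, Lemma \ref{lem:spec}(b) replaces the exponent $3$ in \eqref{L2} by $1$, and hence $\tau^4$ by $\tau^2$.

\medskip
\textbf{Step 3. Identification of the parameters}

If $J=\emptyset$, then \eqref{slave} gives $u=U$ and we are done. Otherwise, \eqref{modes} and \eqref{slave} give $|\dot\alpha_j+\nu_j\alpha_j|\lesssim\varepsilon|\alpha|$. Thus $\alpha$ solves a linear system
\[
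\dot\alpha=\big(-\operatorname{diag}(\nu_j)+F(t)\big)\alpha,\qquad\int^\infty|F|\,dt<\infty.
\]
By Levinson's theorem \cite[Theorem 1.3.1]{Ea}, such a system has a basis of solutions $e^{-\nu_jt}(\mathbf e_j+o(1))$, where $(\mathbf e_j)$ is the canonical basis of $\R^J$. This has two consequences. If $1\leq l\leq m$ and $\alpha=o(e^{-\lambda_{l-1}t})$, then $e^{\lambda_lt}\alpha(t)$ converges to a vector supported in $J_l$. If $\alpha=o(e^{-\lambda_mt})$, then $\alpha=0$.

Write $\alpha^l$ for the function $\alpha$ obtained when $\eta=\eta^l$. We have $\alpha^0=o(1)$. Suppose that the $a_j$ with $j\in J_1\cup\dots\cup J_{l-1}$ have been chosen so that $\alpha^{l-1}=o(e^{-\lambda_{l-1}t})$. For $j\in J_l$, set $a_j=\lim_{t\to\infty}e^{\lambda_lt}\alpha^{l-1}_j(t)$. By \eqref{hier} and \eqref{sep}, $\alpha^l=o(e^{-\lambda_lt})$. After $m$ steps we get $\alpha^m=0$, and \eqref{slave} shows that $u=U_a$ for large $t$. \qed

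\section{Proof of Theorem \ref{thm3}}\label{sec4}

\textbf{Step 1. Multi kink-solitons of \eqref{dnls}}

Steps 1--3 of Section \ref{sec2} cover kink-soliton profiles. Since $b<0$, no soliton is unstable. We obtain a solution $u$ of \eqref{dnls} with $u-R\in\cE_{v_*/2}$.

\medskip
\textbf{Step 2. Multi kink-solitons of \eqref{dnls2}}

The usual gauge involves a primitive of $|u|^2$ in $x$. In the presence of a half-kink, an $H^s$ bound on $u-R$ does not control this primitive uniformly, so we integrate the mass flux in time instead. Smooth solutions of \eqref{dnls} satisfy
\[
\tfrac12\partial_t|u|^2+\partial_xF(u)=0,\qquad F(u)=\Im(\bar uu_x)+\tfrac14|u|^4,
\]
and $F(R_j)=\frac{c_j}2\Phi_j^2=-\partial_t\Theta_j$. Let $0<\lambda<v_*/2$. By Step 1 and Lemma \ref{lem:profile}, both $F(u)-\sum_jF(R_j)$ and $|u|^2-\sum_j|R_j|^2$ belong to $\cE_\lambda$. Hence
\[
\Psi(t,x)=\Theta(t,x)+\int_t^\infty\Big(F(u)-\sum_jF(R_j)\Big)(\tau,x)\,d\tau
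\]
satisfies $\Psi-\Theta\in\cE_\lambda$, $\Psi_t=-F(u)$ and $\Psi_x=\frac12|u|^2$. For $\varphi=e^{i\Psi}u$, the last two identities give
\[
\varphi_t-i\varphi_{xx}=e^{i\Psi}\big(u^2\overline{u_x}+ib|u|^4u\big)=\varphi^2\overline{\varphi_x}+i\tilde b|\varphi|^4\varphi.
\]
Thus $v(t,x)=\varphi(t,-x)$ solves \eqref{dnls2}. Moreover $\varphi-\sum_je^{i(\Theta_j+\beta_j)}R_j\in\cE_\lambda$, by Lemma \ref{lem:profile}. The $\beta_j$ do not depend on the phases $\theta_k$. Carrying out this step with $\theta_j-\beta_j$ in place of $\theta_j$, we get $v-\sum_j\check R_j\in\cE_\lambda$. \qed

\section{Some technical lemmas}\label{sec5}

Throughout this section, $R$ is a sum of exponential solitons or a kink-soliton profile.

\subsection{Properties of the profile}

\begin{lemma}\label{lem:profile}
We have $r\in\cE_{v_*/2}$. If $0<\lambda<v_*/2$, $j\neq k$ and $p,q\in\N$, then the functions $\partial^pR_j\,\partial^qR_k$, $\partial^pR_j\,\partial^q\overline{R_k}$ and $(e^{i\Theta}-e^{i(\Theta_j+\beta_j)})\partial^pR_j$ belong to $\cE_\lambda$.
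\end{lemma}

\begin{proof}
The explicit formulas give $|\partial^p\phi_j|\lesssim\Phi_j$. If $k<j$, then
\[
\Phi_k\lesssim\min(1,e^{-h_ky_k/2}),\qquad\Phi_j\lesssim\min(1,e^{h_jy_j/2}).
\]
The function $e^{i(\Theta_k-\Theta_k(+\infty))}-1$ and its derivatives obey the first bound. The function $e^{i(\Theta_j-\Theta_j(-\infty))}-1$ and its derivatives obey the second. Since $y_k-y_j=(c_j-c_k)t+O(1)$, the product of the two bounds is at most a constant times
\[
\rho(t,x)=e^{-v_*t/2}\exp\Big(-\tfrac12\min_lh_l\cdot\operatorname{dist}(x,I(t))\Big),\qquad I(t)=[c_1t+x_1,c_Kt+x_K].
\]
As $\norm{\rho(t)}\lesssim\sqrt t\,e^{-v_*t/2}$, the second assertion follows.

Each monomial of $g(R)-\sum_jg(R_j)$ has at least three factors, and two of them come from different waves. Thus $|\partial^pr|\lesssim\rho\sum_l\Phi_l$. The norms $\norm{\Phi_l(y_l)}_{L^2(I(t))}$ are bounded, also for half-kinks, and $\norm{\rho(t)}_{L^2(\R\setminus I(t))}\lesssim e^{-v_*t/2}$. Hence $r\in\cE_{v_*/2}$.
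\end{proof}

\subsection{The linearized operator around one wave}

In this subsection and the next we consider a single wave and drop the index $j$ in \eqref{theta} and \eqref{ops}. The operator $L$ is self-adjoint with domain $H^2$. We write $[z,z']=\ip{Lz}{z'}$ for its form on $H^1$. This form is conserved by $e^{tA}$, and $A$ is skew-symmetric with respect to it. We have
\begin{equation}\label{adj}
A=A^0+B,\qquad A^0=i\partial^2-\tfrac i4h^2,\qquad A^*=-i^{-1}Ai.
\end{equation}
The computation of Step 1 in Section \ref{sec2}, made for one soliton, shows that multiplication by $e^{i(\Theta-cy/2)}$ conjugates $-iS''(\phi)$ to $A$, and hence $S''(\phi)$ to $L$.

For solitons, the next two lemmas are close to known results, see \cite{FH} and \cite{GSS}. We prove them in the form that we need.

\begin{lemma}\label{lem:form}
For a soliton, $L$ has exactly one negative eigenvalue, counted with multiplicity, and $\dim\ker L=2$. For a half-kink, $L\geq0$.
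\end{lemma}

\begin{proof}
Write $z=e^{i\Theta/2}(p+iq)$ with $p,q$ real. Then $|z'|^2=(p'-\frac14\Phi^2q)^2+(q'+\frac14\Phi^2p)^2$. Using \eqref{phi} and integrating by parts, we find
\[
[z,z]=\ip{L_+p}p+\norm[\Big]{q'-\frac{\Phi'}\Phi q+\frac12\Phi^2p}^2,\qquad
L_+=-\partial^2+\frac{h^2}4+\frac{3c}2\Phi^2-\frac{15\gamma}{16}\Phi^4.
\]
We have $L_+\Phi'=0$. For a half-kink, $\Phi'$ does not vanish, so $L_+\geq0$ and $L\geq0$. For a soliton, $\Phi'$ has one zero. By Sturm's theory, $L_+$ has one negative eigenvalue and its kernel is $\R\Phi'$. In this case $(p,q)\mapsto(p,\tilde q)$, with $\tilde q=q+\frac12\Phi\int_0^y\Phi p$, is an automorphism of $H^1\times H^1$, and
\[
[z,z]=\ip{L_+p}p+\norm{\Phi(\tilde q/\Phi)'}^2.
\]
This form has Morse index one and nullity two.
\end{proof}

For $\tau\in\R$, let $G^0_\tau=(\tau-A^0)^{-1}$. This is the convolution with $-ie^{-k|y|}/(2k)$, where
\begin{equation}\label{kernel}
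k^2=\tfrac14h^2-i\tau,\qquad\Re k\geq\max\big(h/2,|k|/\sqrt2\big).
\end{equation}

\begin{lemma}\label{lem:spec}
For an exponential soliton, the real spectrum of $A$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. The sum $P$ of their Riesz projections has the following properties.
\begin{itemize}
\item[(a)] The elements of $\ran P$ and $\ran P^*$, and all their derivatives, are $O(e^{-h|y|/4})$.
\item[(b)] If $\det d''\leq0$, then $\ran P=\ker A^4$. If $\det d''>0$, then $\ran P=\ker A^4\oplus\R Y\oplus\R Y^+$, where $Y$ and $Y^+$ are eigenfunctions with $AY=-\nu Y$, $AY^+=\nu Y^+$ and $\nu>0$. If $\det d''\neq0$, then $\ker A^4=\ker A^2$.
\item[(c)] $[z,z]>0$ for every nonzero $z\in H^1\cap\ker P$.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $B$ is bounded and $A^0$-compact. The spectrum of $A^0$ consists of two half-lines of the imaginary axis, and its complement is connected and contains $\R$. Moreover $\tau-A$ is invertible for real $\tau$ with $|\tau|>\norm B$. The first assertion follows from the analytic Fredholm theorem.

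By \eqref{adj}, the eigenvalues $\tau$ and $-\tau$ have the same multiplicity, and $P^*=i^{-1}Pi$. Since $L=iA$, the range and the kernel of $P$ are orthogonal for $[\cdot,\cdot]$. The same holds for the Riesz projection $P^0$ of the eigenvalue $0$.

A generalized eigenfunction $z$ with real eigenvalue $\tau$ satisfies $z=G_\tau^0(Bz+(\tau-A)z)$. By \eqref{kernel} and induction along the Jordan chain, $z=O(e^{-h|y|/4})$. The differential equation gives the same decay for the derivatives. This proves (a).

Lemma \ref{lem:form} has the following consequence.
\begin{itemize}
\item[$(*)$] A subspace of $H^1$ on which $[z,z]\leq0$, and which meets $\ker L$ only at $0$, has dimension at most one.
\end{itemize}
Indeed, a larger subspace would contain a nonzero vector orthogonal to the negative eigenfunction of $L$, and this vector would lie in $\ker L$.

Let $Z_+$ and $Z_-$ be the sums of the generalized eigenspaces with positive and negative eigenvalues. The form vanishes on each of them, because it is conserved by $e^{tA}$. By $(*)$, $\dim Z_+=\dim Z_-\leq1$.

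Suppose that $A^nz=0\neq A^{n-1}z$ with $n\geq5$. Then $[A^kz,A^lz]=\pm[A^{k+l}z,z]=0$ whenever $k+l\geq n-1$. The span of $A^{n-2}z$ and $A^{n-3}z$ contradicts $(*)$. Hence $\ran P^0=\ker A^4$.

For $\xi\in\R^2$, let $z_\xi=e^{i(\Theta-cy/2)}(\xi_1\partial_\omega\phi+\xi_2\partial_c\phi)$. Differentiating $S'(\phi)=0$ with respect to $(\omega,c)$ gives
\[
Az_\xi=e^{i(\Theta-cy/2)}(i\xi_1\phi-\xi_2\phi'),\qquad[z_\xi,z_{\xi'}]=-\xi\cdot d''\xi'.
\]
The functions $i\phi$ and $\phi'$ are independent and lie in the kernel of $S''(\phi)$. By Lemma \ref{lem:form}, $\xi\mapsto Az_\xi$ is an isomorphism onto $\ker A$, so $\ker A^2=\ker A\oplus\{z_\xi:\xi\in\R^2\}$. If $Az\in z_\xi+\ker A$, then $[z_\xi,z_{\xi'}]=-[z,Az_{\xi'}]=0$ for all $\xi'$, that is, $d''\xi=0$. Thus $\ran P^0=\ker A^2$ when $\det d''\neq0$.

Let $H=H^1\cap\ker P^0$. If $\det d''\leq0$, there is $\xi\neq0$ with $[z_\xi,z_\xi]\leq0$. Since $z_\xi$ is orthogonal to $H$ for the form, $(*)$ shows that the form is positive definite on $H$. Hence $Z_\pm=\{0\}$, and (b) and (c) hold.

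If $\det d''>0$, the form is definite on $\{z_\xi:\xi\in\R^2\}$, and it is positive there by $(*)$. So it is nonnegative on $\ran P^0$, and there is $f\in H$ with $[f,f]=-1$. Let $H_+=\{z\in H:[z,f]=0\}$. By $(*)$, the form is positive definite on $H_+$. As it is a compact perturbation of a scalar product of $H^1$, it makes $H_+$ a Hilbert space. The operator $A^{-1}$ is bounded, injective and skew-symmetric on $H$. Therefore
\[
f_1:=A^{-1}f\in H_+,\qquad A^{-1}z=[f_1,z]f+Cz\quad(z\in H_+),
\]
where $C$ is bounded and skew-adjoint on $H_+$. For $\tau>0$, let $\psi_\tau=(\tau-C)^{-1}f_1$. Then
\[
A^{-1}(f+\psi_\tau)=\tau\big([\psi_\tau,\psi_\tau]f+\psi_\tau\big).
\]
The continuous function $[\psi_\tau,\psi_\tau]$ tends to $0$ as $\tau\to\infty$. If it stayed below $1$, a weak limit $\psi\in H_+$ of $\psi_\tau$ as $\tau\to0$ would satisfy $A^{-1}(f+\psi)=0$, which is impossible. So it equals $1$ for some $\tau$, and $\nu=1/\tau$ is an eigenvalue of $A$. This proves (b). Since $[Y,Y]=0$ and $Y$ is orthogonal to $H^1\cap\ker P$ for the form, (c) follows from $(*)$.
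\end{proof}

\subsection{Localized corrections of the mass}

\begin{lemma}\label{lem:soliton}
For an exponential soliton, there is a bounded symmetric operator $Q=1+N$ on $L^2$ such that
\[
\ip{Qz}z\gtrsim\norm z^2,\qquad\ip{Qz}{A(1-P)z}=0\quad(z\in H^2),\qquad\norm{\one_{|y|>\ell}N}\lesssim e^{-h\ell/8}\quad(\ell>0).
\]
\end{lemma}

\begin{proof}
Let $\Pi=1-P$. For $\tau\in\R$, let $G_\tau=(\tau-A)^{-1}\Pi$, the inverse being taken in $\ker P$. By the definition of $P$, this is a continuous family of bounded operators. It is uniformly bounded, because $A^0$ is skew-adjoint and $B$ is bounded. We define $Q$ by
\begin{equation}\label{Q}
\ip{Qz}z=\norm{Pz}^2+\frac1\pi\int_\R[G_\tau z,G_\tau z]\,d\tau.
\end{equation}
By Lemma \ref{lem:spec}(c), the right-hand side is positive for $z\neq0$. It is invariant under $e^{tA\Pi}=P+e^{tA}\Pi$, since $e^{tA}$ commutes with $G_\tau$ and preserves $[\cdot,\cdot]$.

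Let us compute it. From $LG_\tau z=i\tau G_\tau z-i\Pi z$ we get $[G_\tau z,G_\tau z]=\ip{\Pi z}{iG_\tau z}$. For the free resolvent, Plancherel's theorem gives
\[
\frac1\pi\int_\R\ip f{iG_\tau^0f}\,d\tau=\frac1\pi\iint\frac{\xi^2+h^2/4}{\tau^2+(\xi^2+h^2/4)^2}|\hat f(\xi)|^2\,d\xi\,d\tau=\norm f^2.
\]
The resolvent identities $G_\tau=G^0_\tau\Pi+G^0_\tau BG_\tau$ and $G_\tau=(\Pi+G_\tau B)G_\tau^0$ give
\[
G_\tau-G_\tau^0\Pi=G_\tau^0B(\Pi+G_\tau B)G_\tau^0.
\]
Let $X_\pm=\{z:e^{\pm h|y|/8}z\in L^2\}$. By \eqref{kernel} and Young's inequality, $G^0_\tau$ has norm $O((1+|\tau|)^{-1})$ on $X_+$ and on $X_-$. The operators $B$, $P$ and $P^*$ are bounded from $X_-$ to $X_+$. Hence $G_\tau-G^0_\tau\Pi$ has norm $O((1+|\tau|)^{-2})$ from $X_-$ to $X_+$. It is also compact on $L^2$, because $G_\tau^0B$ is. Consequently
\[
D=\frac1\pi\int_\R(G_\tau-G^0_\tau\Pi)\,d\tau
\]
is bounded from $X_-$ to $X_+$ and compact on $L^2$. The integral in \eqref{Q} thus converges, and
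\[
\ip{Qz}z=\norm{Pz}^2+\norm{\Pi z}^2+\ip{\Pi z}{iDz}.
\]
So $N$ is the symmetric part of $2P^*P-2P+\Pi^*iD$. Since $X_-$ is the dual of $X_+$, $N$ is bounded from $X_-$ to $X_+$, which gives the localization. Finally, $N$ is compact and $1+N$ is positive definite, so $Q$ is coercive.
\end{proof}

\begin{lemma}\label{lem:kink}
For a left half-kink and $\epsilon>0$, there is a bounded symmetric operator $Q=1+N$ on $L^2$, depending on $\epsilon$, such that
\[
\ip{Qz}z\gtrsim\norm z^2,\qquad\ip{Qz}{Az}=-\epsilon\ip{Nz}z\quad(z\in H^2),\qquad\lim_{\ell\to\infty}\norm{\one_{y>\ell}N}=0.
\]
The same holds for a right half-kink, with $\one_{y<-\ell}$.
\end{lemma}

\begin{proof}
We treat a left half-kink, the other case being identical. Let $z(t)=e^{tA}z_0$ with $z_0\in H^1$. Since $L\geq0$, the Cauchy--Schwarz inequality for the form gives
\[
\norm{z_t}_{H^{-1}}=\norm{Lz}_{H^{-1}}\lesssim[z,z]^{1/2}=[z_0,z_0]^{1/2}.
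\]
As $\norm z_{H^1}^2\lesssim[z,z]+\norm z_{H^{-1}}^2$, the norm of $e^{tA}$ on $H^1$ is $O(1+|t|)$. By \eqref{adj} and duality the same is true on $H^{-1}$, and by interpolation on $L^2$. We can therefore define
\[
Q=2\epsilon\int_{-\infty}^0e^{2\epsilon t}(e^{tA})^*e^{tA}\,dt.
\]
This operator is coercive, because $\norm{e^{tA}z}\geq e^{-\norm B|t|}\norm z$. An integration by parts in $t$ gives $\ip{Qz}{Az}=\epsilon\norm z^2-\epsilon\ip{Qz}z$.

It remains to prove the localization. Let $A^1=A^0-iV$, which is $\C$-linear, and let $D_t=e^{tA}-e^{tA^1}$. By \eqref{adj},
\[
(e^{tA})^*e^{tA}-1=(e^{tA})^*\big(e^{tA}+ie^{tA}i\big)=(e^{tA})^*(D_t+iD_ti).
\]
By dominated convergence and the symmetry of $N$, it suffices to show that $\norm{D_t\one_{y>\ell}}\to0$ for each fixed $t$.

We first deal with high frequencies. Let $Tz=\frac12W(1-\partial^2)^{-1}\bar z$. Each of $ATz$ and $-TA^1z$ equals $-\frac i2W\bar z$ up to a term which is $O(\norm z_{H^{-1}})$ in $L^2$. Thus $AT-TA^1=A-A^1+T'$, where $T'$, like $T$, is bounded from $H^{-1}$ to $L^2$. Duhamel's formula gives
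\[
D_t=\int_0^te^{(t-\tau)A}(A-A^1)e^{\tau A^1}d\tau=e^{tA}T-Te^{tA^1}-\int_0^te^{(t-\tau)A}T'e^{\tau A^1}d\tau.
\]
Hence $D_t$ is bounded from $H^{-1}$ to $L^2$. Let $\chi_n$ be a Fourier multiplier whose symbol is smooth, compactly supported, $[0,1]$-valued and equal to $1$ on $[-n,n]$. Then $\norm{D_t(1-\chi_n)}\leq C(t)/n$.

For low frequencies, compare $e^{tA}$ and $e^{tA^1}$ with $e^{tA^0}$ by Duhamel's formula:
\[
\norm{D_t\chi_n\one_{y>\ell}}\leq C(t)\sup_{|\tau|\leq|t|}\norm{(|V|+|W|)e^{\tau A^0}\chi_n\one_{y>\ell}}.
\]
For fixed $n$, the operators $e^{\tau A^0}\chi_n$ are convolutions with a bounded family of Schwartz functions. The potentials $V$ and $W$ are bounded and tend to $0$ at $+\infty$. Splitting them at $y=\ell/2$, we see that the right-hand side tends to $0$ as $\ell\to\infty$. We conclude by letting $n\to\infty$.
\end{proof}

\subsection{The linearized flow around the profile}

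We freeze the modes in $\ran P_j$ by setting
\begin{equation}\label{Ltilde}
\widetilde\cL=\partial_t-i\partial^2-\sum_j\widetilde B_j(t),\qquad\widetilde B_j=B_j-A_jP_j.
\end{equation}
The $\widetilde B_j(t)$ are uniformly bounded and strongly continuous on each $H^s$. Hence the equation $\widetilde\cL\eta=0$ has a propagator $\cU(t,\tau)$ on each $H^s$.

\begin{lemma}\label{lem:prop}
For all $s\in\N$ and $\epsilon>0$,
\[
\norm{\cU(t,\tau)}_{H^s\to H^s}\leq C_{s,\epsilon}\,e^{\epsilon(\tau-t)},\qquad0\leq t\leq\tau.
\]
If the profile contains no half-kink, then $\norm{\cU(t,\tau)}\leq C$ for $0\leq t\leq\tau$.
\end{lemma}

\begin{proof}
It is enough to consider large $t$ and solutions $\eta$ of $\widetilde\cL\eta=0$ with values in every $H^s$. Let $Q_j=1+N_j$ be given by Lemma \ref{lem:soliton} or Lemma \ref{lem:kink}, and put
\[
\cF=\norm\eta^2+\sum_j\ip{N_j(t)\eta}\eta.
\]
Cut $\R$ into $K$ intervals at the midpoints between consecutive centers $c_jt+x_j$, and let $\one_j$ be the indicator function of the $j$-th interval. The quantity
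\[
\varepsilon(t)=\sum_j\Big(\norm{(1-\one_j)N_j(t)}+\norm{(1-\one_j)\widetilde B_j(t)}\Big)
\]
tends to $0$, and it does so exponentially if there is no half-kink. Since $N_j$ is symmetric, $N_j(t)=\one_jN_j(t)\one_j+O(\varepsilon(t))$. Therefore
\begin{equation}\label{coer}
\cF=\sum_j\ip{Q_j(t)\one_j\eta}{\one_j\eta}+O(\varepsilon(t)\norm\eta^2),
\end{equation}
and $\cF$ is comparable to $\norm\eta^2$ for large $t$.

The function $z_j=\Gamma_j^{-1}\eta$ solves
\[
\partial_tz_j=A_j(1-P_j)z_j+\Gamma_j^{-1}\sum_{k\neq j}\widetilde B_k(t)\eta.
\]
Moreover $\frac d{dt}\norm\eta^2=2\sum_j\ip{z_j}{\widetilde B_jz_j}=2\sum_j\ip{z_j}{A_j(1-P_j)z_j}$. It follows that
\[
\frac{d\cF}{dt}=2\sum_j\ip{Q_jz_j}{A_j(1-P_j)z_j}+2\sum_{j\neq k}\ip{N_j(t)\eta}{\widetilde B_k(t)\eta}.
\]
The second sum is $O(\varepsilon(t)\norm\eta^2)$. In the first, a soliton contributes $0$, and a half-kink contributes
\[
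-2\epsilon\ip{N_j(t)\eta}\eta\geq-2\epsilon\ip{Q_j(t)\one_j\eta}{\one_j\eta}-C\varepsilon(t)\norm\eta^2.
\]
By \eqref{coer}, $\frac d{dt}\cF\geq-(2\epsilon+C\varepsilon(t))\cF$, and the term $2\epsilon$ is absent if there is no half-kink. As $\epsilon$ is arbitrary, this proves both $L^2$ bounds.

Now let $s\geq1$. We have $\sum_jB_j(t)\eta=-i\mathcal V\eta-i\mathcal W\bar\eta$, where $\mathcal V$ is real and $\mathcal V,\mathcal W$ are bounded with all their derivatives in $(t,x)$. The operators $A_jP_j$ are smoothing. Up to errors $O(\norm\eta_{H^s}\norm\eta_{H^{s-1}})$,
\[
\frac d{dt}\norm{\partial^s\eta}^2=2\Im\int\mathcal W(\partial^s\bar\eta)^2,\qquad
\frac d{dt}\Re\int\mathcal W(\partial^{s-1}\bar\eta)^2=-2\Im\int\mathcal W(\partial^s\bar\eta)^2.
\]
For $M$ large, the functional
\[
\cF_s=\norm{\partial^s\eta}^2+\Re\int\mathcal W(\partial^{s-1}\bar\eta)^2+M\norm\eta_{H^{s-1}}^2
\]
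is thus comparable to $\norm\eta_{H^s}^2$ and satisfies $|\frac d{dt}\cF_s|\lesssim\cF_s^{1/2}\norm\eta_{H^{s-1}}$. Hence
\[
\norm{\eta(t)}_{H^s}\lesssim\norm{\eta(\tau)}_{H^s}+\int_t^\tau\norm\eta_{H^{s-1}},
\]
and the result follows by induction on $s$.
\end{proof}

\begin{lemma}\label{lem:solve}
Let $\lambda>0$ and $f\in\cE_\lambda$. There is $\zeta$ such that $t^{-\iota(\lambda)}\zeta\in\cE_\lambda$ and $\cL\zeta-f\in\cE_{\lambda+\delta/2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:prop} with $\epsilon=\lambda/2$, the function $\tilde\zeta(t)=-\int_t^\infty\cU(t,\tau)f(\tau)\,d\tau$ belongs to $\cE_\lambda$. It solves $\widetilde\cL\tilde\zeta=f$, that is,
\[
\cL\tilde\zeta=f-\sum_j\Gamma_jf_j,\qquad f_j=A_jP_j\Gamma_j^{-1}\tilde\zeta.
\]
We solve $\dot p_j-A_jp_j=f_j$ in the finite-dimensional space $\ran P_j$, using the decomposition of Lemma \ref{lem:spec}(b). If $j\in J$ and $\nu_j\geq\lambda$, we integrate the component along $Y_j$ forward from a finite time. We integrate all the other components from $+\infty$. This gives $\norm{p_j(t)}\lesssim t^{\iota(\lambda)}e^{-\lambda t}$. Put $\zeta=\tilde\zeta+\sum_j\Gamma_jp_j$. By \eqref{conj},
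\[
\cL\zeta-f=-\sum_{j\neq k}B_k(t)\Gamma_jp_j,
\]
which belongs to $\cE_{\lambda+\delta/2}$ by \eqref{sep}.
\end{proof}

\end{document}
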